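\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\title{Compression by Idempotents and Morita Equivalence\\ of Star Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{{\mathrm i}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\qA}{\boldsymbol{\mathcal A}}
\newcommand{\qB}{\boldsymbol{\mathcal B}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}
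\maketitle

\begin{abstract}
We give a short proof of Bursztyn's theorem that Morita equivalence of star
products on a Poisson manifold $M$ is governed by an action of $\Pic(M)$, whose
semiclassical limit translates characteristic classes by Poisson--Chern classes.
We obtain the star product attached to a line bundle by compressing scalar
matrices with a deformed idempotent. One identity, valid for every idempotent in
every ring, shows that this product agrees with the original one to first order,
and that the two commutators differ in second order by the Chern--Weil form.
\end{abstract}

\section{Introduction}

Two unital algebras are Morita equivalent when their module categories are
equivalent. For commutative algebras this amounts to isomorphism. Deformation
quantization \cite{BFFLS} replaces the functions on a Poisson manifold $(M,\pi)$
by noncommutative algebras, and one may ask which of these are Morita equivalent.

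Bursztyn \cite{Bu} answered this question in terms of line bundles. Let
$\Def(M,\pi)$ be the set of equivalence classes of star products on $(M,\pi)$,
and $\Pic(M)$ the group of isomorphism classes of complex line bundles. His main
result \cite[Thms.~4.1, 5.6, 5.11]{Bu} has two parts.
\begin{itemize}
\item[(A)] Quantization of line bundles defines a canonical action
$$
\Phi:\Pic(M)\times\Def(M,\pi)\longrightarrow\Def(M,\pi).
$$
Star products $\star,\star'$ on $(M,\pi)$ are Morita equivalent exactly when
$[\psi^*(\star')]$ belongs to the orbit of $[\star]$ for some Poisson
diffeomorphism $\psi$.
\item[(B)] If $S([\star])\in H^2_\pi(M)$ is the first-order term of the
Kontsevich class of $\star$, then
$$
S(\Phi_L[\star])=S([\star])+\frac{2\pi}{\im}\,\pi^*c_1(L).
$$
A corresponding formula holds for the Fedosov--Deligne class when $M$ is
symplectic.
\end{itemize}
The formulas are printed in \cite{Bu} with the opposite sign. The difference
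amounts to exchanging $L$ with its dual, and we account for it in
Appendix~\ref{app}.

The proof in \cite{Bu} uses Poisson fibred algebras to show that $\Phi$ preserves
the Poisson bracket. It then quantizes $L$ as a bimodule, extracts a contravariant
connection from the first-order terms of the three bimodule axioms, and computes
its curvature from their second-order terms; see also \cite{BW04}. When the same
product acts on both sides, Hawkins \cite{Haw} obtains the curvature directly from
the Jacobi identity. Other work goes beyond (B) and determines $\Phi$ to all
orders, taking (A) as its starting point. On symplectic manifolds it relies on
deformed transition functions and Deligne's \v{C}ech cocycle \cite{BW02} (compare
\cite{JSW}), or on Fedosov's construction \cite{Wal}. On general Poisson manifolds
it relies on an explicit globalization of the formality morphism \cite{BDW}.

In this paper we prove (A) and (B) without any of these constructions. Write $L$
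as the image of an idempotent matrix of functions $p$, and deform $p$ to an
idempotent $P$ for $\star$. We define a new product by
$$
P\star(f\star_Pg)\star P=P\star f\star P\star g\star P .
$$
Deleting the middle $P$ on the right costs a product of two commutators, each of
order $\lambda$. It follows at once that
\begin{equation}\label{eq:intro}
f\star_Pg=f\star g+\lambda^2\tr\big(p\,\{f,p\}\{g,p\}\big)+O(\lambda^3).
\end{equation}
There is no correction of order $\lambda$, so the Poisson bracket is preserved.
Skew-symmetrizing the correction of order $\lambda^2$ gives the Chern--Weil form
$\tr(p\,dp\wedge dp)$, evaluated on hamiltonian vector fields. No higher
coefficient of $P$ is ever computed.

The ingredients have a history. Deformed idempotents appear in
\cite{Fed,EW,BW00}, and the Morita-theoretic outline of our proof of (A) is that
of \cite{Bu}. The papers \cite{BW00,Bu} parametrize the corner algebra of $P$ by
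$f\mapsto P\star(fp)\star P$; the simplification comes from using
$f\mapsto P\star f\star P$ instead. The identity behind (\ref{eq:intro}) is the
classical one that expresses the semicommutator of two Toeplitz operators through
Hankel operators. The closest precedent for our use of it is the work of Stiepan
and Teufel \cite{ST}, who compress scalar symbols by a rank-one projection for the
Moyal product on $\mathbb R^{2n}$, with the Berry curvature correcting the
symplectic form. Our contribution is to observe that this compression, for an
arbitrary star product, defines $\Phi$ and computes its semiclassical limit at the
same time.

Section~\ref{sec:prelim} states the standard facts that we use.
Section~\ref{sec:comp} constructs $\star_P$ and proves (\ref{eq:intro}). Part (A)
is proved in Section~\ref{sec:action} and part (B) in Section~\ref{sec:limit},
where the classification of star products enters only to give $S$ its meaning. Two
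complements are not needed for (A) and (B): Section~\ref{sec:zero} corrects the
order in $\lambda$ in a further result of \cite{Bu} on the zero Poisson structure,
and Appendix~\ref{app} treats contravariant connections.

\section{Preliminaries}\label{sec:prelim}

\subsection{Star products and Morita equivalence}

Let $\A=C^\infty(M)$ be the algebra of complex-valued smooth functions, with
bracket $\{f,g\}=\pi(df,dg)$. A \emph{star product} on $M$ is an associative
$\mathbb C[[\lambda]]$-bilinear product
$f\star g=fg+\sum_{r\ge1}\lambda^rC_r(f,g)$ on $\A[[\lambda]]$ with bidifferential
$C_r$. We write $\qA=(\A[[\lambda]],\star)$ and
$$
[f,g]_\star=f\star g-g\star f,\qquad C_r^-(f,g)=C_r(f,g)-C_r(g,f).
$$
It is a star product \emph{on $(M,\pi)$} if $C_1^-=\{\cdot,\cdot\}$. The algebra
$\qA$ has a unit $1+O(\lambda)$ \cite[Sec.~14]{GS}, so every element of the form
$1+O(\lambda)$ is invertible. Products of matrices over $\qA$ are written with
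$\star$, and pointwise products by juxtaposition. The \emph{classical limit} of a
series is its constant term.

All maps between spaces of formal series are $\mathbb C[[\lambda]]$-linear. A map
$\id+O(\lambda)$ is invertible by the geometric series, and a multiplicative map of
this form between two star products is an \emph{equivalence}. For a diffeomorphism
$\psi$, we let $\psi^*(\star)$ be the product obtained by transporting $\star$ along
$\psi^*:f\mapsto f\circ\psi$. Every algebra automorphism of $\A$ is of the form
$\psi^*$ \cite{Gra}.

An idempotent $P\in M_n(\qA)$ has a \emph{corner algebra}
$$
\qB_P=P\star M_n(\qA)\star P,
$$
with unit $P$. It is \emph{full} if its entries generate $\qA$ as a two-sided ideal.
Morita equivalence is understood over $\mathbb C[[\lambda]]$, and we use Morita's
theorem in the following form \cite[Ch.~II]{Bass}, \cite[\S18]{Lam}: \emph{$\qA'$ is
Morita equivalent to $\qA$ if and only if $\qA'\cong\qB_P$ for some $n$ and some
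full idempotent $P\in M_n(\qA)$.}

\subsection{Line bundles and Poisson--Chern classes}

Every complex line bundle $L\to M$ is a direct summand of a trivial bundle, and so
is the image of an idempotent $p\in M_n(\A)$ of rank one. For such $p$,
\begin{equation}\label{eq:rank}
\tr p=1,\qquad x=(\tr x)\,p\quad\text{for all }x\in pM_n(\A)p .
\end{equation}
The connection $p\circ d$ on $L$ has curvature $\Omega=\tr(p\,dp\wedge dp)$, and
$[\Omega]=\frac{2\pi}{\im}c_1(L)$ in de Rham cohomology.

We identify a bivector field $\alpha$ with the operator $(f,g)\mapsto\alpha(df,dg)$.
The Poisson cohomology group $H^2_\pi(M)$ consists of the bivector fields with
$[\pi,\alpha]=0$, modulo the Lie derivatives $\mathcal L_Y\pi$. Put
$X_f=\{\cdot,f\}$. A $2$-form $\beta$ defines a bivector field
$\pi^*\beta(f,g)=\beta(X_f,X_g)$, and this induces a map
$\pi^*:H^2_{dR}(M)\to H^2_\pi(M)$. The \emph{Poisson--Chern class} of $L$ is
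$\pi^*c_1(L)$. Let $\{f,p\}=-dp(X_f)$ be the matrix with entries $\{f,p_{ij}\}$. Then
\begin{equation}\label{eq:chern}
\pi^*\Omega(f,g)=\tr\big(p\,\{f,p\}\{g,p\}\big)-\tr\big(p\,\{g,p\}\{f,p\}\big).
\end{equation}

\subsection{Deformations of idempotents}

The next lemma is standard; see for example \cite{Fed,BW00}.

\begin{lemma}\label{lem:idem}
\begin{enumerate}
\item[(i)] Every idempotent $p\in M_n(\A)$ is the classical limit of an idempotent
$P\in M_n(\qA)$.
\item[(ii)] Let $P\in M_n(\qA)$ and $Q\in M_m(\qA)$ be idempotents whose classical
limits $p,q$ have isomorphic images. Then $V\star U=P$ and $U\star V=Q$ for some
rectangular matrices $U,V$ over $\qA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) With all powers taken in $M_n(\qA)$, put $x_0=p$, $x_{k+1}=3x_k^2-2x_k^3$ and
$\epsilon_k=x_k-x_k^2$. Then $\epsilon_0=O(\lambda)$,
$\epsilon_{k+1}=3\epsilon_k^2+4\epsilon_k^3$ and
$x_{k+1}-x_k=2x_k\star\epsilon_k-\epsilon_k$. So $x_k$ converges $\lambda$-adically
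to an idempotent $p+O(\lambda)$.

(ii) Choose matrices $a=qap$ and $b=pbq$ over $\A$ with $ba=p$ and $ab=q$. Put
$U=Q\star a\star P$ and $W=P\star b\star Q$. By the geometric series,
$W\star U=P+O(\lambda)$ is invertible in $\qB_P$, and $U\star W=Q+O(\lambda)$ is
invertible in $\qB_Q$. Take $V=(W\star U)^{-1}\star W=W\star(U\star W)^{-1}$.
\end{proof}

\section{Compressed star products}\label{sec:comp}

Let $\star$ be a star product on $(M,\pi)$, and let $P\in M_n(\qA)$ be an idempotent
whose classical limit $p$ has rank one. Regarding $f\in\A[[\lambda]]$ as a scalar
matrix, define
$$
\sigma_P:\A[[\lambda]]\longrightarrow\qB_P,\qquad \sigma_P(f)=P\star f\star P .
$$
As before, $\tr$ denotes the sum of the diagonal entries.

\begin{lemma}\label{lem:sigma}
The map $D=\tr\circ\,\sigma_P$ is a series of differential operators of the form
$\id+O(\lambda)$. The map $\sigma_P$ is bijective, with inverse $D^{-1}\circ\tr$.
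\end{lemma}
\begin{proof}
We have $Df=\sum_{i,j}P_{ij}\star f\star P_{ji}=f\tr p+O(\lambda)$, which gives the
first claim. If $X\in\qB_P$ is nonzero, its lowest nonzero coefficient lies in
$pM_n(\A)p$, and so has nonzero trace by (\ref{eq:rank}). Thus $\tr$ is injective on
$\qB_P$. Since $\tr\circ\,\sigma_P$ is bijective, both factors are bijective.
\end{proof}

\begin{definition}
The \emph{compression} of $\star$ by $P$ is the product
$$
f\star_Pg=\sigma_P^{-1}\big(\sigma_P(f)\star\sigma_P(g)\big)
=D^{-1}\tr(P\star f\star P\star g\star P).
$$
We write $\qA_P=(\A[[\lambda]],\star_P)$.
\end{definition}
The first expression shows that $\star_P$ is associative and that
$\qA_P\cong\qB_P$. The second shows that its coefficients are bidifferential.

\begin{theorem}\label{thm:key}
For $f,g\in\A$,
\begin{equation}\label{eq:key}
f\star_Pg=f\star g+\lambda^2\tr\big(p\,\{f,p\}\{g,p\}\big)+O(\lambda^3).
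\end{equation}
In particular $\star_P$ is a star product on $(M,\pi)$, and its coefficients $C'_r$
satisfy
\begin{equation}\label{eq:C2}
C_1'=C_1,\qquad {C'_2}^{-}=C_2^-+\pi^*\Omega .
\end{equation}
\end{theorem}
\begin{proof}
For an idempotent $e$ in a unital ring, $e[x,e]=-ex(1-e)$ and $[y,e]e=(1-e)ye$.
Multiplying gives $exeye-exye=e[x,e][y,e]e$. In $M_n(\qA)$ this reads
\begin{equation}\label{eq:exact}
\sigma_P(f\star_Pg-f\star g)=P\star[f,P]_\star\star[g,P]_\star\star P .
\end{equation}
Since $f$ is a scalar matrix, the entries of $[f,P]_\star$ are
$[f,P_{ij}]_\star=\lambda\{f,p_{ij}\}+O(\lambda^2)$, and likewise for $g$. So the
right side of (\ref{eq:exact}) is $\lambda^2p\{f,p\}\{g,p\}p+O(\lambda^3)$. Applying
$D^{-1}\circ\tr$ gives (\ref{eq:key}), and (\ref{eq:C2}) follows by (\ref{eq:chern}).
\end{proof}

The following criterion identifies the class of $\star_P$.

\begin{lemma}\label{lem:crit}
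Let $\star'$ be a formal deformation of $\A$. If
$F:(\A[[\lambda]],\star')\to\qB_P$ is multiplicative and $F(f)=fp+O(\lambda)$ for
$f\in\A$, then $\star'$ is equivalent to $\star_P$.
\end{lemma}
\begin{proof}
The map $\sigma_P^{-1}\circ F=D^{-1}\circ\tr\circ\,F$ is multiplicative and equals
$\id+O(\lambda)$.
\end{proof}

\section{The action of the Picard group}\label{sec:action}

Given a line bundle $L$ and a star product $\star$ on $(M,\pi)$, use
Lemma~\ref{lem:idem}(i) to choose an idempotent $P$ whose classical limit $p$ has
image isomorphic to $L$. Put
\begin{equation}\label{eq:Phi}
\Phi_L[\star]=[\star_P].
\end{equation}
This class lies in $\Def(M,\pi)$ by Theorem~\ref{thm:key}.

\begin{lemma}\label{lem:action}
Formula (\ref{eq:Phi}) defines an action of $\Pic(M)$ on $\Def(M,\pi)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:crit} three times.

Let $Q$ be another choice of idempotent, and take $U,V$ from
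Lemma~\ref{lem:idem}(ii). The map $f\mapsto U\star\sigma_P(f)\star V$ from $\qA_P$ to
$\qB_Q$ is multiplicative, with classical limit $fq$. Hence $[\star_P]=[\star_Q]$.

Let $T$ be an equivalence from $\star$ to $\tilde\star$, applied entrywise to
matrices. Then $T(P)$ is an idempotent for $\tilde\star$ with classical limit $p$,
and $T\circ\sigma_P$ maps $\qA_P$ multiplicatively into its corner algebra, with
classical limit $fp$. Hence $[\star_P]=[\tilde\star_{T(P)}]$, and $\Phi_L$ is well
defined.

For the trivial bundle, take $P$ to be the unit of $\qA$; then $\star_P=\star$.
Finally, let $Q\in M_m(\qA_P)$ be an idempotent whose classical limit $q$ has image
$L'$. Applying $\sigma_P$ to each entry gives a multiplicative map
$\hat\sigma:M_m(\qA_P)\to M_{mn}(\qA)$. The idempotent $R=\hat\sigma(Q)$ has
classical limit $q\otimes p$, whose image is $L'\otimes L$. The map
$\hat\sigma\circ\sigma_Q$ is multiplicative from $(\qA_P)_Q$ to $\qB_R$, with
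classical limit $f\,(q\otimes p)$. Hence $[(\star_P)_Q]=[\star_R]$, that is,
$\Phi_{L'}\Phi_L=\Phi_{L'\otimes L}$.
\end{proof}

\begin{theorem}\label{thm:A}
Two star products $\star,\star'$ on $(M,\pi)$ are Morita equivalent if and only if
$[\psi^*(\star')]=\Phi_L[\star]$ for some line bundle $L$ and some Poisson
diffeomorphism $\psi$.
\end{theorem}
\begin{proof}
Let $\qA'=(\A[[\lambda]],\star')$. If $[\psi^*(\star')]=[\star_P]$, then
$\qA'\cong\qB_P$. The idempotent $P$ is full, because $\tr P=1+O(\lambda)$ is
invertible. So $\qA'$ and $\qA$ are Morita equivalent.

Conversely, suppose $\qA'\cong\qB_P$ with $P$ full, and let $p$ be the classical
limit of $P$. The entries of $p$ generate $\A$ as an ideal, so $p$ vanishes nowhere.
Commutators in $\qB_P\cong\qA'$ are divisible by $\lambda$, and the classical limit
maps $\qB_P$ onto $pM_n(\A)p$. So the latter algebra is commutative, and $p$ has
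rank one everywhere. By Lemma~\ref{lem:sigma} we get an isomorphism
$G:\qA'\to\qA_P$. Its classical limit is an automorphism $\psi^*$ of $\A$, and
$G\circ(\psi^*)^{-1}$ is an equivalence from $\psi^*(\star')$ to $\star_P$. The terms
of order $\lambda$ in $G[f,g]_{\star'}=[Gf,Gg]_{\star_P}$ show that $\psi$ is Poisson.
\end{proof}

It remains to check that $\Phi$ is the action considered in \cite{Bu}. Let
$\E=p\A^n$ be the space of sections of $L$. A \emph{quantization} of $L$ consists of
a right $\qA$-module structure $s\bullet f=sf+O(\lambda)$ on $\E[[\lambda]]$ and a
linear bijection $f\mapsto l_f$ from $\A[[\lambda]]$ onto
$\End_{\qA}(\E[[\lambda]])$ with $l_fs=fs+O(\lambda)$. In \cite{Bu}, $\Phi_L[\star]$
is the class of the product $\star'$ defined by $l_{f\star'g}=l_fl_g$.

\begin{proposition}\label{prop:same}
Quantizations of $L$ exist, and $[\star']=[\star_P]$ for each of them.
\end{proposition}
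\begin{proof}
Define $j:\E[[\lambda]]\to P\star\qA^n$ by $j(s)=P\star s=s+O(\lambda)$. Pointwise
multiplication by $p$ maps $P\star\qA^n$ injectively to $\E[[\lambda]]$, since it
fixes lowest coefficients, and its composite with $j$ is $\id+O(\lambda)$. So $j$ is
bijective. The endomorphisms of the right module $P\star\qA^n$ are the left
multiplications by elements of $\qB_P$. Hence $j$ and $\sigma_P$ provide a
quantization.

Given any quantization, let $s_1,\dots,s_n$ be the columns of $p$, and define a right
module map $J:P\star\qA^n\to\E[[\lambda]]$ by $J(x)=\sum_is_i\bullet x_i$. Then
$Jj=\id+O(\lambda)$, so $J$ is an isomorphism. Now $F(f)=J^{-1}l_fJ$ is an element of
$\qB_P$ with classical limit $fp$, and Lemma~\ref{lem:crit} applies.
\end{proof}

This completes the proof of (A).

\begin{remark}
{\rm The same proofs give the algebraic version \cite[Thm.~3.5]{Bu}. There $\A$ is
any commutative unital algebra, line bundles become invertible modules, and $\psi^*$
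becomes an automorphism of $\A$. Indeed, after localization at a prime ideal an
idempotent matrix is conjugate to $\mathrm{diag}(1,\dots,1,0,\dots,0)$. This gives
both (\ref{eq:rank}) and the rank argument in Theorem~\ref{thm:A}.}
\end{remark}

\section{The semiclassical limit of the action}\label{sec:limit}

Part (B) is equation (\ref{eq:C2}) expressed in terms of characteristic classes.

\subsection{Symplectic manifolds}

On a symplectic manifold $(M,\omega)$, star products are classified by their
Fedosov--Deligne classes, which we normalize as in \cite{Bu} to lie in
$[\omega]+\lambda H^2_{dR}(M)[[\lambda]]$. Let $S_\omega([\star])$ be the coefficient
of $\lambda$. Each equivalence class contains a product with
$C_1=\frac12\{\cdot,\cdot\}$, for instance (\ref{eq:K}) below. For such products
$S_\omega$ is read off from $C_2^-$ \cite[Prop.~6.2]{GR}: if
$C_1=C_1'=\frac12\{\cdot,\cdot\}$ and ${C_2'}^--C_2^-=\pi^*\beta$, then
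$S_\omega([\star'])=S_\omega([\star])-[\beta]$.

\begin{theorem}\label{thm:symp}
For every star product $\star$ on $(M,\omega)$ and every line bundle $L$,
$$
S_\omega(\Phi_L[\star])=S_\omega([\star])-\frac{2\pi}{\im}\,c_1(L).
$$
\end{theorem}
\begin{proof}
Choose the representative $\star$ with $C_1=\frac12\{\cdot,\cdot\}$. By
(\ref{eq:C2}), we may take $\star'=\star_P$ and $\beta=\Omega$.
\end{proof}

\subsection{Poisson manifolds}

A \emph{formal Poisson structure} is a series of bivector fields
$\pi_\lambda=\pi+\lambda\pi_1+\cdots$ with $[\pi_\lambda,\pi_\lambda]=0$. Kontsevich
\cite{Kon} associates to it the star product
\begin{equation}\label{eq:K}
f\star_{\pi_\lambda}g=fg+\sum_{r\ge1}\frac1{r!}\,
\mathcal U_r\big(\tfrac\lambda2\pi_\lambda,\dots,\tfrac\lambda2\pi_\lambda\big)(f,g).
\end{equation}
Here the $\mathcal U_r$ are fixed multilinear maps from bivector fields to
bidifferential operators, and $\mathcal U_1(\alpha)=\alpha$. His theorem says that
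every star product on $(M,\pi)$ is equivalent to some $\star_{\pi_\lambda}$, and that
two of these are equivalent exactly when the formal Poisson structures are related by
a formal diffeomorphism $\exp(\sum_{r\ge1}\lambda^r\mathcal L_{Y_r})$. Such a
diffeomorphism changes $\pi_1$ by $\mathcal L_{Y_1}\pi$, so one can define
$$
S:\Def(M,\pi)\longrightarrow H^2_\pi(M),\qquad S([\star_{\pi_\lambda}])=[\pi_1].
$$
By (\ref{eq:K}), the coefficients of $\star_{\pi_\lambda}$ satisfy
\begin{equation}\label{eq:KC}
C_1=\tfrac12\pi,\qquad C_2^-=\pi_1+\tfrac18\,\mathcal U_2(\pi,\pi)^- .
\end{equation}

\begin{theorem}\label{thm:B}
For every star product $\star$ on $(M,\pi)$ and every line bundle $L$,
$$
S(\Phi_L[\star])=S([\star])+\frac{2\pi}{\im}\,\pi^*c_1(L).
$$
\end{theorem}
\begin{proof}
We may assume $\star=\star_{\pi_\lambda}$. Let $T=\id+\lambda Y+\cdots$ be an
equivalence from $\star_P$ to some $\star''=\star_{\pi''_\lambda}$. By (\ref{eq:C2})
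and (\ref{eq:KC}), $\star_P$ and $\star''$ have the same first-order term. So the
terms of order $\lambda$ in $T(f\star_Pg)=Tf\star''Tg$ say that $Y$ is a derivation,
that is, a vector field. The terms of order $\lambda^2$ in
$T[f,g]_{\star_P}=[Tf,Tg]_{\star''}$ are, by (\ref{eq:C2}),
$$
Y\{f,g\}+C_2^-(f,g)+\pi^*\Omega(f,g)=\{Yf,g\}+\{f,Yg\}+{C_2''}^-(f,g).
$$
By (\ref{eq:KC}) this means $\pi_1''-\pi_1=\pi^*\Omega+\mathcal L_Y\pi$. Taking
classes gives the result.
\end{proof}

This completes the proof of (B). Together with Theorem~\ref{thm:A}, it gives the
integrality obstruction of \cite{Bu}.

\begin{corollary}
If star products $\star,\star'$ on $(M,\pi)$ are Morita equivalent, then
$\frac{\im}{2\pi}\big(S([\psi^*(\star')])-S([\star])\big)$ is a Poisson--Chern class
for some Poisson diffeomorphism $\psi$. For fixed $\star$, every Poisson--Chern class
occurs in this way with $\psi=\id$.
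\end{corollary}

\subsection{The case $\pi=0$}\label{sec:zero}

Suppose $\pi_\lambda=\lambda^m\pi_m+\lambda^{m+1}\pi_{m+1}+\cdots$ with $m\ge1$, so
that $\pi_m$ is a Poisson structure. The shift in Theorem~\ref{thm:B} is now zero,
but (\ref{eq:exact}) still computes the effect of $L$ in the lowest possible order.
We use the fact that Kontsevich's classification also holds modulo $\lambda^{N+1}$,
for every $N$, as a correspondence between the series $\lambda\pi_\lambda$ and star
products \cite[Sec.~4]{Kon}.

\begin{proposition}\label{prop:zero}
We have $\Phi_L[\star_{\pi_\lambda}]=[\star_{\pi'_\lambda}]$ for a formal Poisson
structure
$$
\pi'_\lambda=\pi_\lambda+\lambda^{2m+1}\pi_m^*\Omega+O(\lambda^{2m+2}).
$$
\end{proposition}
\begin{proof}
Put $\star=\star_{\pi_\lambda}$ and $N=2m+2$. Commutators for $\star$ begin with
$\lambda^{m+1}\pi_m$, so (\ref{eq:exact}) and (\ref{eq:chern}) give
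$$
f\star_Pg=f\star g+\lambda^N\big(\tfrac12\pi_m^*\Omega+H\big)(f,g)+O(\lambda^{N+1}),
$$
where $H$ is a symmetric contravariant $2$-tensor. Let $\Delta f$ be half the
contraction of $H$ with the Hessian of $f$ for a torsion-free connection. Then
$\Delta(fg)-f\Delta g-g\Delta f=H(f,g)$, so transporting $\star_P$ along
$\id-\lambda^N\Delta$ removes $H$. Modulo $\lambda^{N+1}$, the result is
(\ref{eq:K}) evaluated at $\rho_\lambda=\pi_\lambda+\lambda^{N-1}\pi_m^*\Omega$, and
$[\lambda\rho_\lambda,\lambda\rho_\lambda]=0$ to this order. Now choose
$\pi'_\lambda$ with $[\star_P]=[\star_{\pi'_\lambda}]$. By the truncated
classification, a formal diffeomorphism carries $\lambda\pi'_\lambda$ to
$\lambda\rho_\lambda$ modulo $\lambda^{N+1}$. Replace $\pi'_\lambda$ by its image.
\end{proof}

Since $2m+1>m+1$, the class $[\pi_{m+1}]\in H^2_{\pi_m}(M)$ is unchanged by $\Phi_L$.
The statement of \cite[Thm.~5.14]{Bu} places the shift in this class. It therefore
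fails when $\pi_m^*c_1(L)\neq0$, for example for a nontrivial bundle over $S^2$ with
$\pi_m$ symplectic. Proposition~\ref{prop:zero} is the corrected form, and its order
agrees with the description of $\Phi$ by gauge transformations in \cite{BDW}.

\appendix
\section{Contravariant connections and the sign of the shift}\label{app}

We recover the curvature formula \cite[Prop.~4.3, Thm.~5.3]{Bu}, which gives an
independent check on our signs. The argument extends that of Hawkins
\cite[Thm.~2]{Haw} to two different star products.

Let $\star,\star'$ be star products on $(M,\pi)$ with $C_1=C_1'$. Let
$\E[[\lambda]]$ be a bimodule, with a left action $l$ of $\star'$ and a right action
$r$ of $\star$, both deforming pointwise multiplication. Write
$\delta_f=r_f-l_f=\lambda R_f+O(\lambda^2)$.

\begin{proposition}
The operators $R_f$ form a contravariant connection on $L$:
$$
R_{fg}=gR_f+fR_g,\qquad R_g(fs)=fR_gs+\{f,g\}s .
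$$
Its curvature $\Theta(f,g)=[R_f,R_g]+R_{\{f,g\}}$ equals $({C_2'}^--C_2^-)(f,g)$.
\end{proposition}
\begin{proof}
From $l_fl_g=l_{f\star'g}$, $r_gr_f=r_{f\star g}$ and $[l_f,r_g]=0$ we get
\begin{gather*}
r_{f\star g}-l_{f\star'g}=r_g\delta_f+l_f\delta_g,\qquad
[\delta_g,r_f]=r_{[f,g]_\star},\\
[\delta_f,\delta_g]+\delta_{[f,g]_\star}=l_{[f,g]_{\star'}-[f,g]_\star}.
\end{gather*}
Take the terms of order $\lambda$ in the first two identities, and those of order
$\lambda^2$ in the third.
\end{proof}

The class $[\Theta]\in H^2_\pi(M)$ does not depend on the contravariant connection
\cite{Vai}. For $R_f=\nabla_{X_f}$ with $\nabla=p\circ d$ we have
$\Theta=\pi^*\Omega$, because $[X_f,X_g]=-X_{\{f,g\}}$. So
$[{C_2'}^--C_2^-]=[\pi^*\Omega]$, in agreement with (\ref{eq:C2}).

In the notation $\tau=C_2^--{C_2'}^-$ of \cite{Bu}, the proposition says
$\tau=-\Theta$. Skew-symmetrizing the next-to-last display in the proof of
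\cite[Thm.~5.3]{Bu} gives the same equation, but the conclusion is recorded there as
$\tau=\Theta$. This accounts for the opposite signs in \cite[Thms.~5.6, 5.11]{Bu}.

\end{document}
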